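\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\esp}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp rates of convergence of the two-scale expansion\\ for mixing random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of convergence of the two-scale expansion for a linear elliptic equation in dimension $d\ge2$ whose random coefficient is only assumed to be mixing. We bound the mean square error explicitly in terms of an arbitrary mixing coefficient, and show that the resulting exponents are optimal. If the medium is strongly mixing in the sense of Rosenblatt, with no rate at all, the $H^1$ error has the same order $\sqrt\eps$ as in a periodic medium. This is false in dimension one.
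\end{abstract}

\section{Introduction and presentation of the main results}

We ask how fast the two-scale expansion approaches the solution of a highly oscillatory elliptic equation, when all that is known about the coefficient is that distant regions are weakly dependent. The periodic case is the benchmark, so we recall it first.

Let $\DD\subset\RR^d$ be a bounded Lipschitz domain, let $Q=(-1/2,1/2)^d$, and consider
\begin{equation}\label{eq:pb}
-\dv\big[A(\cdot/\eps)\nabla u^\eps\big]=f \ \text{ in }\DD,\qquad u^\eps=0\ \text{ on }\partial\DD .
\end{equation}
If $A$ is $Q$-periodic, $u^\eps$ converges to the solution $u^\star$ of the same problem with a constant matrix $A^\star$. The two-scale expansion built from the correctors $w^i$ is
\begin{equation}\label{eq:2s}
v^\eps=u^\star+\eps\, w^i(\cdot/\eps)\,\partial_iu^\star ,
\end{equation}
where repeated indices are summed. For smooth $u^\star$ it satisfies $\|u^\eps-v^\eps\|_{H^1(\DD)}\le C\sqrt\eps$. The square root comes from a boundary layer, and the error is of order $\eps$ if $u^\star$ vanishes near $\partial\DD$ (see \cite{JKO}).

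\medskip

When $A$ is stationary and ergodic, the mean square error still tends to zero \cite{PV}, but it may do so arbitrarily slowly. In dimension one, its size is dictated by the decay of correlations \cite{BP,BGMP}. Le Bris, Legoll and Thomines \cite{LLT} drew attention to the lack of a corresponding result in higher dimensions, and proved a rate for small i.i.d.\ perturbations of a periodic coefficient.

Optimal rates have since been obtained without smallness for two classes of media. The first consists of media that satisfy a spectral gap or logarithmic Sobolev inequality \cite{GO11,GNO14,GNO21}. The second consists of media with a finite range of dependence \cite{AKM17,AKM19,GO15}. Armstrong and Kuusi \cite{AK} treat both through a general concentration hypothesis. Recent work extends the quantitative theory to boundary regularity \cite{BFJR} and to high contrast \cite{AKL}.

Less is known under the classical mixing conditions of probability theory. For an algebraically decaying mixing coefficient, Yurinskii \cite{Yu} and Armstrong and Mourrat \cite{AM} proved an algebraic rate with a small exponent. To our knowledge, the optimal exponent was not known. There is a reason for this gap. The methods that give optimal rates also control high moments of the error, whereas for a mixing medium the optimal rate may fail in $L^p(\Omega)$ for every $p>2$ (see Theorem~\ref{th:lower}). We develop an argument that needs only second moments.

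\medskip

Our setting is as follows. The group $\ZZ^d$ acts ergodically on $(\Omega,\FF,\PP)$ by measure preserving maps $\tau_j$. A field $F$ is \emph{stationary} if $F(x+j,\omega)=F(x,\tau_j\omega)$ for all $j\in\ZZ^d$. The matrix $A$ is stationary, measurable and symmetric, with $\lambda I\le A\le I$ for some $\lambda>0$. No regularity is assumed. We write $\FF(U)$ for the $\sigma$-algebra generated by $A|_U$, and set
$$
\av F=\esp\int_QF,\qquad \|F\|^2=\av{|F|^2}.
$$
The stationary fields with $\|F\|<\infty$ form a Hilbert space $\HH$, on which the translations of $\RR^d$ act unitarily. Each $F\in\HH$ therefore has a spectral measure $\mu_F$, and a Fourier multiplier with scalar symbol $m$ satisfies $\|m(D)F\|^2=\int|m|^2d\mu_F$.

The corrector gradient $\nabla w^i$ is the unique element of the closure in $\HH$ of the gradients of stationary functions such that the flux $q^i=A(e_i+\nabla w^i)$ is divergence free. We normalize $w^i$ by $\int_Qw^i=0$, and we have $A^\star e_i=\av{q^i}$. We write $w=(w^i)$ and $q=(q^i)$. Throughout, $u^\star\in W^{2,\infty}(\DD)\cap H^1_0(\DD)$, $f=-\dv[A^\star\nabla u^\star]$, $0<\eps\le1/2$, and
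$$
\EE_\eps=\esp\big[\|u^\eps-v^\eps\|^2_{H^1(\DD)}\big].
$$

We consider two mixing conditions. The first involves only pairs of balls whose distance is at least their radius.
\begin{itemize}
\item[(M1)] There is a nonincreasing function $\alpha:[1,\infty)\to[0,1]$, tending to $0$, such that $|\Cov(F,G)|\le\alpha(r)$ whenever $|F|,|G|\le1$, $F$ is $\FF(B_r(x))$-measurable, $G$ is $\FF(B_r(y))$-measurable, and $|x-y|\ge3r$.
\end{itemize}
The second is the strong mixing condition of Rosenblatt. It involves half-spaces, and it carries no rate.
\begin{itemize}
\item[(M2)] As $r\to\infty$, $\alpha_\infty(r):=\sup|\PP(E\cap E')-\PP(E)\PP(E')|\to0$. The supremum is over $1\le i\le d$, $a\in\RR$, $E\in\FF(\{x_i<a\})$ and $E'\in\FF(\{x_i>a+r\})$.
\end{itemize}

In the next two theorems, $C$ depends only on $d$, $\lambda$, $\DD$, $u^\star$ and the mixing coefficient.

\begin{theorem}\label{th:alpha}
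Assume $d\ge2$ and {\rm(M1)}. Then
\begin{equation}\label{eq:main1}
\EE_\eps\le C\eps\Big(1+\int_1^{1/\eps}\alpha(r)\,dr\Big).
\end{equation}
Assume in addition that $u^\star$ has compact support in $\DD$. If $d\ge3$, then
\begin{equation}\label{eq:main2}
\EE_\eps\le C\eps^2\Big(1+\int_1^{1/\eps}r\,\alpha(r)\,dr\Big).
\end{equation}
If $d=2$ and $\alpha(r)\le Kr^{-\beta}$, then $\EE_\eps\le C\eps^\beta$ when $\beta<2$, and $\EE_\eps\le C\eps^2\ln(1/\eps)$ when $\beta>2$.

Finally, if $d\ge3$ and $\int_1^\infty r\alpha(r)\,dr<\infty$, then $\nabla w$ is the gradient of a stationary field in $\HH$.
\end{theorem}

\begin{theorem}\label{th:ros}
Assume $d\ge2$ and {\rm(M2)}. Then $\EE_\eps\le C\eps$. If $u^\star$ has compact support in $\DD$, then $\EE_\eps\le C\eps^2$ when $d\ge3$, and $\EE_\eps\le C_\gamma\eps^\gamma$ for every $\gamma<2$ when $d=2$. If $d\ge3$, then $\nabla w$ is the gradient of a stationary field in $\HH$.
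\end{theorem}

Both results follow from a transfer principle: a variance bound for averages of \emph{local} functions of the medium is inherited by the corrector. To state it, we fix $k=d+4$ and set
$$
N_R(F)=\big\|(1-R^2\Delta)^{-k/2}(F-\av F)\big\|,\qquad \NN(R)=N_R(\nabla w)+N_R(q).
$$
The quantity $N_R(F)$ controls the fluctuations of any smooth average of $F$ at scale $R$. Our hypothesis is that, for every integer $T\ge1$, every $n\in\{1,2,4,\dots\}$, and every $G$ with $|G|\le1$ that is measurable with respect to $A$ on a cube of side $T$,
\begin{equation}\label{eq:V}
\Var\Big(n^{-d}\sum_{j\in\{1,\dots,n\}^d}G\circ\tau_{Tj}\Big)\le K n^{-b}\Var(G)+K\varpi(nT).
\end{equation}

\begin{theorem}\label{th:transfer}
Let $d\ge2$ and $0<\gamma<b\le d$. Let $\varpi:[1,\infty)\to(0,\infty)$ tend to $0$, with $s^\gamma\varpi(s)$ nondecreasing. If \eqref{eq:V} holds, then
\begin{equation}\label{eq:transfer}
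\NN(R)^2\le C\varpi(R)\qquad\text{for all }R\ge1,
\end{equation}
where $C$ depends only on $d,\lambda,K,b,\gamma$ and $\varpi$. Moreover, if {\rm(M1)} holds with $\alpha(r)\le Kr^{-\beta}$ for some $\beta>d$, then the central limit scaling $\NN(R)^2\le CR^{-d}$ holds.
\end{theorem}

\begin{theorem}\label{th:lower}
Let $d\ge1$, and let $\alpha:[1,\infty)\to(0,1]$ be nonincreasing and tend to $0$. There is a medium with values in $\{I/2,I\}$ that satisfies {\rm(M1)} with this function $\alpha$ and has the following properties.
\begin{itemize}
\item[(i)] For all $R\ge1$, $\NN(R)^2\ge c\,\alpha(8R)$.
\item[(ii)] If $\DD\subset B_1$ and $u^\star\in C_c^\infty(\DD)$ equals $1$ on some ball, then
$$\PP\big(\|u^\eps-v^\eps\|_{H^1(\DD)}\ge c\big)\ge c\,\alpha(8/\eps).$$
\item[(iii)] If $d=1$, the medium also satisfies {\rm(M2)}.
\end{itemize}
Here $c>0$ depends only on $d$ and $u^\star$.
\end{theorem}

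Take for instance $\alpha(r)=r^{-\beta}$. Away from the borderline exponents, $\sqrt{\EE_\eps}$ is at most of order $\eps^{\min(\beta,1)/2}$ in general. In the absence of a boundary layer it is at most of order $\eps^{\min(\beta,2)/2}$, with the usual logarithm if $d=2$. Likewise, $\NN(R)\le CR^{-\min(\beta,d)/2}$. Below the thresholds $\beta=1,2,d$, Theorem~\ref{th:lower} shows that these bounds are attained. Above the thresholds, they coincide with the optimal bounds for independent cells. For slowly varying $\alpha$, such as a negative power of $\ln r$, the upper and lower bounds on $\EE_\eps$ are both of order $\alpha(1/\eps)$.

Parts (ii) and (iii) of Theorem~\ref{th:lower} show that Theorem~\ref{th:ros} is false in dimension one. What changes in dimension $d\ge2$ is a phenomenon discovered by Bradley \cite{Br}: strong mixing then implies the decay of maximal correlations.

Some borderline cases remain open. We do not prove lower bounds matching the logarithms that \eqref{eq:main1} and \eqref{eq:main2} produce for $\beta=1$ and $\beta=2$. For $\beta=d$, our bound on $\NN$ loses an arbitrarily small power of $R$. The symmetry of $A$ is used in an essential way.

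\begin{remark}
Hypothesis \eqref{eq:V} also covers long-range correlations. Suppose that the maximal correlation between two balls of radius $r$, with centers at distance $R\ge3r$, is at most $K(r/R)^b$ for some $b<d$. Summing covariances gives \eqref{eq:V} without its last term. Theorem~\ref{th:transfer} and Proposition~\ref{prop:error} below then give $\EE_\eps\le C_\gamma\eps^\gamma$ for every $\gamma<\min(b,1)$. Neither a Gaussian structure nor a functional inequality is needed.
\end{remark}

The proof approximates the corrector scale by scale. At each step, the flux is transformed by a homogenized operator, which averages out its fluctuations. The defect is the product of a homogenization error and a residual. This scheme is adapted from the semigroup approach of Gloria and Otto \cite{GO15}, and is related to the renormalization argument of \cite{AKM17}.

Two features allow us to run it under mixing alone. First, we replace the heat semigroup by time averages of the wave propagator, a device familiar from \cite{CGT} and from finite range decompositions \cite{Ba}. Every approximation is then exactly local and deterministically bounded. Second, the homogenization error only has to be smaller than a \emph{fixed} threshold, and Chebyshev's inequality bounds the probability that it is not by exactly the rate we are aiming for. No large-scale regularity theory is used.

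Section~\ref{sec:scales} constructs the approximate correctors. Section~\ref{sec:estimates} states the estimates that link one scale to the next. We deduce the theorems in Section~\ref{sec:main}, and prove the estimates in Section~\ref{sec:proofs}.

\section{Expansion of the corrector over length scales}\label{sec:scales}

Unless stated otherwise, $C$ depends only on $d$, $\lambda$ and the constants $K,b$ of \eqref{eq:V}. We write
$$
[F]_t(x)=\Big(\frac1{|B_t|}\int_{B_t(x)}|F|^2\Big)^{1/2},
$$
so that $\|[F]_t\|=\|F\|$ for $F\in\HH$. A field has \emph{range} $r$ if its restriction to any ball $B_\rho(x)$ is $\FF(B_{\rho+r}(x))$-measurable. For a function $\zeta$ we set $\zeta_t=t^{-d}\zeta(\cdot/t)$. We fix an even function $\eta\in C_c^\infty(B_1)$ with $\hat\eta(\xi)=1+O(|\xi|^k)$. Comparing symbols gives, for $t\le s$ and $\zeta\in C_c^\infty(\RR^d)$,
\begin{equation}\label{eq:N}
N_s(F)\le N_t(F)\le(s/t)^kN_s(F),\qquad \|\zeta_t*(F-\av F)\|\le C_\zeta N_t(F).
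\end{equation}

For each realization, let $H=-\dv(A\nabla\cdot)$ be the self-adjoint operator on $L^2(\RR^d)$. Since $A\le I$, waves travel with speed at most one (see e.g.\ \cite{Si}). Thus the restriction of $\cos(\theta\sqrt H)v$ to $B_\rho(x)$ depends only on the restrictions of $v$ and $A$ to $B_{\rho+|\theta|}(x)$. This operator therefore extends to $L^2_{loc}$, leaves constants unchanged, and preserves stationarity. By uniqueness for the wave equation, it agrees on $\HH$ with the cosine family of the self-adjoint operator associated with the form $\av{\nabla v\cdot A\nabla v}$. We denote that operator by $H$ as well.

Let $\varrho$ be a smooth even probability density supported in $[-1,1]$, and set
$$
\psi(z)=\int\varrho(\theta)\cos(\theta z)\,d\theta,\qquad \chi(z)=\frac{1-\psi(z)}{z^2}.
$$
Since $(1-\cos\theta z)/z^2=\int_0^{|\theta|}(|\theta|-\theta')\cos(\theta'z)\,d\theta'$, both functions are superpositions of $\cos(\theta z)$, $|\theta|\le1$, with integrable weights. For $\Upsilon\in\{\psi,\chi\}$, the function $(1+z^2)\Upsilon(z)$ is bounded. The spectral theorem and the finite speed of propagation give, for $\rho\ge t$,
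\begin{equation}\label{eq:local}
[\Upsilon(t\sqrt H)v]_\rho+t\,[\nabla\Upsilon(t\sqrt H)v]_\rho+t^2[H\Upsilon(t\sqrt H)v]_\rho\le C[v]_{2\rho}.
\end{equation}
The same holds for $H^\star=-\dv(A^\star\nabla\cdot)$.

Let $M\ge2$ be a constant to be chosen later, and let $t_n=M^n$. For $n\ge0$ we define
$$
h_n^i=\psi(t_n\sqrt H)\cdots\psi(t_0\sqrt H)\,x_i,\qquad \varphi_n^i=h_n^i-x_i,
$$
$$
q_n^i=A\nabla h_n^i,\qquad g_n^i=Hh_n^i=-\dv q_n^i .
$$
We omit the index $i$ to denote the whole family. The field $\varphi_n$ is an approximate corrector, and $g_n$ is its residual. For $n\ge1$,
\begin{equation}\label{eq:step}
h_n=h_{n-1}-t_n^2\chi(t_n\sqrt H)g_{n-1},\qquad g_n=\psi(t_n\sqrt H)g_{n-1}.
\end{equation}

\begin{lemma}\label{lem:bounds}
The fields $\varphi_n$, $\nabla h_n$, $q_n$ and $g_n$ are stationary and have range $2t_n$. With $C$ independent of $M$, we have everywhere
\begin{equation}\label{eq:bounds}
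t_n^{-1}[\varphi_n]_{t_n}+[\nabla h_n]_{t_n}+t_n[g_n]_{t_n}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Stationarity follows from the invariance of constants, and the range from $\sum_{j\le n}t_j\le2t_n$. Let $t=t_n$ and $\Psi(z)=\prod_{j\le n}\psi(t_jz)$. On $B_t(y)$ we have $h_n^i-y_i=\Psi(\sqrt H)v$, where $v$ is the function $x_i-y_i$ cut off smoothly between $B_{4t}(y)$ and $B_{5t}(y)$. This function satisfies $\|v\|_{L^2}\le Ct^{1+d/2}$ and $\|\sqrt Hv\|_{L^2}\le Ct^{d/2}$. Since $|\Psi|\le1$ and $|z\Psi(z)|\le|z\psi(tz)|\le C/t$, the spectral theorem gives \eqref{eq:bounds}.
\end{proof}

\begin{lemma}\label{lem:energy}
We have $\sum_{n\ge1}t_n^2\|g_n\|^2\le C$. For all $n\ge0$ and $s>0$,
\begin{equation}\label{eq:energy}
\|\nabla\varphi_n-\nabla w\|\le C\big(s\|g_n\|+N_s(q_n)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a component, and let $t=t_n$ and $p=t^2\chi(t\sqrt H)g_{n-1}$. By \eqref{eq:step}, the energy $\av{\nabla h_n\cdot A\nabla h_n}$ is smaller than $\av{\nabla h_{n-1}\cdot A\nabla h_{n-1}}$ by
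$$
2\av{p\,g_{n-1}}-\av{p\,Hp}=t^2\Big\langle g_{n-1}\,\frac{1-\psi^2}{z^2}(t\sqrt H)\,g_{n-1}\Big\rangle\ge c\,t^2\|g_n\|^2 .
$$
We used that $1-\psi(z)^2\ge c\min(1,z^2)\ge c'z^2\psi(z)^2$. Summing over $n$ gives the first claim.

Next, let $v$ be stationary with $\nabla v\in\HH$. Split it as $v=v'+v''$, with frequencies $|\xi|\le1/s$ and $|\xi|>1/s$ respectively. Then
$$
|\av{\nabla v\cdot q_n}|=\big|\av{\nabla v'\cdot(q_n-\av{q_n})}+\av{v''g_n}\big|\le C\big(N_s(q_n)+s\|g_n\|\big)\|\nabla v\| .
$$
By density we may replace $\nabla v$ by $G=\nabla\varphi_n-\nabla w$. Since $\av{G\cdot q}=0$, we have $\lambda\|G\|^2\le\av{G\cdot q_n}$, and \eqref{eq:energy} follows.
\end{proof}

\section{Estimates from one scale to the next}\label{sec:estimates}

This section states five propositions, which are proved in Section~\ref{sec:proofs}. The first one derives \eqref{eq:V} from the mixing conditions.

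\begin{prop}\label{prop:mix}
Let $d\ge2$.
\begin{itemize}
\item[(i)] Under {\rm(M1)}, the left-hand side of \eqref{eq:V} is at most
$$
Cn^{-d}\Var(G)+C(nT)^{-d}\int_T^{nT}\alpha(r)\,r^{d-1}dr .
$$
In particular, for any $\gamma\in(0,d)$, \eqref{eq:V} holds with $b=d$ and with $\varpi$ equal to
$$\varpi_\gamma(s)=s^{-\gamma}\Big(1+\int_1^s\alpha(r)\,r^{\gamma-1}dr\Big).$$
\item[(ii)] Under {\rm(M2)}, for every $b<d$ there is $K$ such that \eqref{eq:V} holds without its last term.
\end{itemize}
\end{prop}

The second one says that a local field averages out at larger scales.

\begin{prop}\label{prop:avg}
Let $t\ge1$. Assume that \eqref{eq:V} holds for $T=\lceil10t\rceil$, with $b\le d$ and $s^d\varpi(s)$ nondecreasing. If $F$ is stationary, has range $4t$, and satisfies $[F]_t\le1$, then
$$
N_s(F)^2\le C(t/s)^bN_t(F)^2+C\varpi(s)\qquad\text{for all }s\ge t .
$$
\end{prop}

We next want to replace $H$ by $H^\star$ in \eqref{eq:step}. The cost is measured by the quality of an approximate corrector at some level $m$. Given $m\ge0$ and $s\ge t_m$, we set
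$$
Y=s^2|g_m|^2+|\eta_s*q_m-A^\star|^2,\qquad Y_t(x)=\frac1{|B_{8t}|}\int_{B_{8t}(x)}Y,
$$
$$
Z_t(x)=\min\Big\{1,\ Y_t(x)^{1/2}+\frac st\Big\}^{1/k}.
$$

\begin{prop}\label{prop:comp}
Let $t\ge1$ and $v\in\HH$. Set $p=\chi(t\sqrt H)v$ and $p^\star=\chi(t\sqrt{H^\star})v$. For any choice of $m$ and $s$,
$$
tN_t(\nabla p-\nabla p^\star)+tN_t\big((A-A^\star)\nabla p\big)+\big\|\psi(t\sqrt H)v-\psi(t\sqrt{H^\star})v\big\|\le C\big\|Z_t\,[v]_{8t}\big\| .
$$
\end{prop}

\begin{prop}\label{prop:tail}
We have $\av Y\le C\big(s^2\|g_m\|^2+N_s(q_m)^2\big)$. Assume that \eqref{eq:V} holds, with $b\le d$ and $r^d\varpi(r)$ nondecreasing. Then there is $C_1=C_1(d)$ such that, for all $t\ge s$, $x\in\RR^d$ and $a>0$,
$$
\PP\big(Y_t(x)>C_1\av Y+a\big)\le\frac C{a^2}\Big(\frac s{t_m}\Big)^4\big((s/t)^b+\varpi(t)\big).
$$
\end{prop}

The last proposition converts a bound on $\NN$ into an error estimate. We set
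$$
\Theta_1(R)=1+\int_1^R\NN(s)^2ds,\qquad \Theta_2(R)=1+\int_1^Rs\,\NN(s)^2ds .
$$

\begin{prop}\label{prop:error}
With $C$ depending also on $\DD$ and $u^\star$, we have $\EE_\eps\le C\eps\,\Theta_1(1/\eps)$. If $u^\star$ has compact support in $\DD$, then $\EE_\eps\le C\eps^2\Theta_2(1/\eps)$. If $\Theta_2(\infty)<\infty$, then $\nabla w$ is the gradient of a field in $\HH$.
\end{prop}

\section{Proofs of Theorems \ref{th:alpha} to \ref{th:lower}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
We set $F_n=(\nabla h_n,q_n)$ and
$$
a_n=N_{t_n}(F_n)+t_n\|g_n\| .
$$
By \eqref{eq:energy},
\begin{equation}\label{eq:close}
\|\nabla\varphi_n-\nabla w\|+\|q_n-q\|\le Ca_n,\qquad\text{and hence}\qquad\NN(t_n)\le Ca_n .
\end{equation}

\medskip\noindent\textbf{Step 1: A recursive inequality.}
Let $n\ge1$ and $t=t_n$. We use the notation of Proposition~\ref{prop:comp} with $v=t^2g_{n-1}$. By \eqref{eq:step},
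$$
F_n=F_{n-1}-(\nabla p^\star,A^\star\nabla p^\star)-\big(\nabla(p-p^\star),\ (A-A^\star)\nabla p+A^\star\nabla(p-p^\star)\big).
$$
Recall that $g_{n-1}=-\dv(q_{n-1}-\av{q_{n-1}})$. The multiplier $t^2\nabla\chi(t\sqrt{H^\star})\dv$ has a bounded symbol. The symbol of $t\psi(t\sqrt{H^\star})\dv$ is at most $C(1+t^2|\xi|^2)^{-k/2}$. Therefore
$$
N_t(\nabla p^\star)+t\|\psi(t\sqrt{H^\star})g_{n-1}\|\le CN_t(q_{n-1}).
$$
Proposition~\ref{prop:comp} bounds the remaining terms, and we obtain
$$
a_n\le CN_t(F_{n-1})+CE_n,\qquad E_n:=\big\|Z_t\cdot t[g_{n-1}]_{8t}\big\| .
$$
By Lemma~\ref{lem:bounds} and Proposition~\ref{prop:avg},
$$
N_t(F_{n-1})^2\le CM^{-b}a_{n-1}^2+C\varpi(t).
$$
The field $t[g_{n-1}]_{8t}$ has norm at most $Ma_{n-1}$. By \eqref{eq:bounds}, it is also bounded pointwise by $CM$. Hence, for any $\delta>0$,
\begin{equation}\label{eq:En}
E_n^2\le\delta^2M^2a_{n-1}^2+CM^2\sup_x\PP(Z_t(x)>\delta).
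\end{equation}
With $C_0$ independent of $M$, $\delta$, $m$ and $s$, we conclude that
\begin{equation}\label{eq:rec}
a_n^2\le C_0\big(M^{-b}+\delta^2M^2\big)a_{n-1}^2+C_0\varpi(t_n)+C_0M^2\sup_x\PP(Z_{t_n}(x)>\delta).
\end{equation}

\medskip\noindent\textbf{Step 2: Proof of \eqref{eq:transfer}.}
Since $\gamma<b$, we can fix $M$ such that $2C_0M^{-b}\le\frac12M^{-\gamma}$. We then fix $\delta$ by $\delta^2=M^{-b-2}$. From now on, constants may also depend on $\gamma$ and $\varpi$.

We next choose $m$ and $s=Lt_m$, with $L\ge1$. By Propositions~\ref{prop:tail} and~\ref{prop:avg},
$$
\av Y\le C\big(L^2t_m^2\|g_m\|^2+L^{-b}+\varpi(Lt_m)\big).
$$
We first take $L$ large, and then $m_0\ge1$ such that $\varpi(Lt_m)$ is small for all $m\ge m_0$. By Lemma~\ref{lem:energy}, one of the indices $m_0,\dots,m_0+J$ satisfies $t_m^2\|g_m\|^2\le C/J$. We can thus achieve $C_1\av Y\le\delta^{2k}/8$, with $m$ and $s$ bounded by constants.

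If $t\ge2s\delta^{-k}$, then $Z_t(x)>\delta$ implies $Y_t(x)>\delta^{2k}/4\ge C_1\av Y+\delta^{2k}/8$. Proposition~\ref{prop:tail} and the bound $\varpi(t)\ge\varpi(1)t^{-\gamma}$ give
$$
\sup_x\PP(Z_t(x)>\delta)\le C\varpi(t).
$$
For the remaining values of $t\ge1$, this holds after increasing $C$. Inequality \eqref{eq:rec} now gives
$$
t_n^\gamma a_n^2\le\tfrac12t_{n-1}^\gamma a_{n-1}^2+Ct_n^\gamma\varpi(t_n).
$$
The last term is nondecreasing in $n$, and $a_0\le C$. By induction,
\begin{equation}\label{eq:an}
a_n^2\le C\varpi(t_n).
\end{equation}
For $t_n\le R<t_{n+1}$ we have $\NN(R)\le\NN(t_n)$ and $\varpi(t_n)\le M^\gamma\varpi(R)$. Thus \eqref{eq:transfer} follows from \eqref{eq:close}.

\medskip\noindent\textbf{Step 3: An improved bound on the defect when $\beta>d$.}
Assume now (M1) with $\alpha(r)\le Kr^{-\beta}$ and $\beta>d$. By Proposition~\ref{prop:mix}, \eqref{eq:V} holds with $b=d$ and $\varpi(s)=s^{-d}$. Fix $\kappa\in(0,1/4)$ such that
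\begin{equation}\label{eq:kappa}
(8d+9)\kappa\le d,\qquad\beta(1-\kappa)-2d\kappa\ge d+\kappa .
\end{equation}
Set $\kappa_1=\kappa/k$ and $\kappa_2=\kappa_1/(4k)$, and choose $\gamma<d$ with
$$\gamma\ge\max\{1,\ d-\kappa_1,\ d/(1+\kappa_2)\}.$$
With the corresponding value of $M$, \eqref{eq:an} reads $a_n^2\le Ct_n^{-\gamma}$.

Let $t=t_n$ be large. We make a new choice of $m$ and $s$, namely $s=t_m\in[t^{2\kappa},Mt^{2\kappa})$. Then $\av Y\le Ca_m^2\le Ct^{-2\kappa}$. Set $r=t^{1-\kappa}$, and call a point $y$ \emph{bad} if $Y_r(y)>C_1\av Y+t^{-2\kappa}$. This event is $\FF(B_{10r}(y))$-measurable. By Proposition~\ref{prop:tail}, its probability is at most $Ct^{-d+(3d+4)\kappa}$.

Consider the points $y$ of $(r/\sqrt d)\ZZ^d\cap B_{9t}(x)$. There are at most $Ct^{d\kappa}$ of them, and
$$Y_t(x)\le Ct^{-d\kappa}\sum_yY_r(y).$$
By (M1) and \eqref{eq:kappa}, the probability that two of them at distance at least $30r$ are both bad is at most
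$$
Ct^{2d\kappa}\big(t^{-2d+(6d+8)\kappa}+t^{-\beta(1-\kappa)}\big)\le Ct^{-d-\kappa}.
$$
Outside this event, at most $C$ of the points are bad. Since $s=t_m$, \eqref{eq:bounds} gives $Y_r\le C$ everywhere. Hence $Y_t(x)\le Ct^{-2\kappa}$, and so $Z_t(x)\le Ct^{-\kappa_1}$. Using \eqref{eq:En} with $\delta=Ct^{-\kappa_1}$, we obtain
\begin{equation}\label{eq:gain}
E_n^2\le Ct^{-2\kappa_1-\gamma}+Ct^{-d-\kappa}\le Ct_n^{-d-\kappa_1}.
\end{equation}

\medskip\noindent\textbf{Step 4: The central limit scaling.}
We use the homogenization commutator $\Xi=(A-A^\star)(I+\nabla w)$ of \cite{DGO}. Its approximations are $\Xi_n=(A-A^\star)\nabla h_n$. In the notation of Step~1,
$$X_n:=\Xi_n-\Xi_{n-1}=-(A-A^\star)\nabla p .$$
Proposition~\ref{prop:comp} and \eqref{eq:gain} give $N_{t_n}(X_n)^2\le Ct_n^{-d-\kappa_1}$ for all $n\ge1$. This also holds for $X_0:=\Xi_0$.

The field $X_n$ has range $2t_n$ and satisfies $[X_n]_{t_n}\le C$. For $T=\lceil10t_n\rceil$, Proposition~\ref{prop:mix} gives \eqref{eq:V} with $b=d$ and $\varpi(s)=t_n^{d-\beta}s^{-d}$. By Proposition~\ref{prop:avg},
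$$
N_R(X_n)^2\le CR^{-d}\big(t_n^{-\kappa_1}+t_n^{d-\beta}\big)\qquad\text{if }t_n\le R .
$$
By \eqref{eq:N},
$$
N_R(X_n)\le CR^{\kappa_1/4}\,t_n^{-(d+\kappa_1)/2}\qquad\text{if }R<t_n\le R^{1+\kappa_2}.
$$
Let $n_*$ be the last index with $t_{n_*}\le R^{1+\kappa_2}$. Summing the two bounds gives $N_R(\Xi_{n_*})\le CR^{-d/2}$. Moreover, $\|\Xi-\Xi_{n_*}\|\le Ca_{n_*}\le CR^{-d/2}$ by \eqref{eq:close} and the choice of $\gamma$. Thus $N_R(\Xi)\le CR^{-d/2}$.

Finally, $-\dv(A^\star\nabla w)=\dv\Xi$, so $\nabla w$ is the image of $\Xi-\av\Xi$ under a bounded multiplier. Since $q=\Xi+A^\star(I+\nabla w)$, we get $\NN(R)\le CN_R(\Xi)$. This concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:alpha} and~\ref{th:ros}]
Assume (M1). The function $\varpi_\gamma$ tends to $0$, and $s^\gamma\varpi_\gamma(s)$ is nondecreasing. Proposition~\ref{prop:mix} and Theorem~\ref{th:transfer} therefore give $\NN^2\le C\varpi_\gamma$ for every $\gamma<d$. For $\ell\in\{1,2\}$ and $\gamma\in(\ell,d)$, Fubini's theorem yields
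$$
\Theta_\ell(R)\le C\Big(1+\int_1^Rr^{\ell-1}\alpha(r)\,dr\Big).
$$
Proposition~\ref{prop:error} then gives \eqref{eq:main1}, \eqref{eq:main2} and the existence of a stationary corrector.

Let now $d=2$ and $\alpha(r)\le Kr^{-\beta}$. If $\beta<2$, we take $\gamma\in(\beta,2)$ and get $\Theta_2(R)\le CR^{2-\beta}$. If $\beta>2$, the second part of Theorem~\ref{th:transfer} gives $\Theta_2(R)\le C(1+\ln R)$. This proves Theorem~\ref{th:alpha}.

Under (M2), Proposition~\ref{prop:mix} and Theorem~\ref{th:transfer} give $\NN(R)^2\le C_\gamma R^{-\gamma}$ for every $\gamma<d$. Hence $\Theta_1$ is bounded. If $d\ge3$, so is $\Theta_2$, and if $d=2$, then $\Theta_2(R)\le C_\gamma R^{2-\gamma}$. Theorem~\ref{th:ros} follows from Proposition~\ref{prop:error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $c_0=(8\cdot3^d|B_1|)^{-1}$. For each $j\ge0$, independently, place balls of radius $2^j$ at the points of a Poisson process with intensity
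$$
c_0\,2^{-jd}\big(\alpha(2^{j+1})-\alpha(2^{j+2})\big).
$$
Set $A=I$ on the union of the balls, and $A=I/2$ elsewhere.

The probability that a ball of radius at least $r/2$ meets $B_r(x)$ is at most $c_0\,3^d|B_1|\,\alpha(r)=\alpha(r)/8$. If these large balls are deleted, the restrictions of $A$ to the two balls in (M1) become independent. The deletion changes the covariance by at most $\alpha(r)$, so (M1) holds. If $d=1$, only intervals that cover the gap can link two half-lines, and the same argument gives (M2).

By isotropy, $A^\star=a^\star I$. The origin is uncovered with probability at least $1/2$, so $a^\star\le3/4$. Let $\Omega_R$ be the event that $B_R$ is contained in one of the balls. Counting the balls of radius $2^j\ge2R$ that are centered in $B_{2^{j-1}}$, we find $\PP(\Omega_R)\ge c\,\alpha(8R)$.

On $\Omega_R$ we have $q=I+\nabla w$ in $B_R$, and therefore
$$
\eta_R*(q-A^\star)(0)-\eta_R*\nabla w(0)=(1-a^\star)I .
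$$
The law of the medium is invariant under all translations, so (i) follows from \eqref{eq:N}.

On $\Omega_{1/\eps}$ we have $A(\cdot/\eps)=I$ in $\DD$, so $u^\eps=a^\star u^\star$. On the ball where $u^\star=1$, we have $v^\eps=1$ and $u^\eps\le3/4$. This proves (ii).
\end{proof}

\section{Proofs of the estimates of Section~\ref{sec:estimates}}\label{sec:proofs}

\subsection{Averages of local fields}

\begin{proof}[Proof of Proposition~\ref{prop:mix}]
(i) By stationarity, the variance is at most
$$
n^{-d}\sum_{|j|\le\sqrt d\,n}|\Cov(G,G\circ\tau_{Tj})| .
$$
The terms with $|j|\le6\sqrt d$ are at most $\Var(G)$. By (M1), the others are at most $\alpha(T|j|/3)$. Since $\alpha$ is nonincreasing, their sum is at most $CT^{-d}\int_T^{nT}\alpha(r)r^{d-1}dr$. The last claim follows from $(r/nT)^d\le(r/nT)^\gamma$ for $r\le nT$.

\medskip

(ii) We first show that the maximal correlation between two half-spaces at distance $r$ is at most $2\pi\alpha_\infty(r)$. This is due to Bradley \cite{Br}, and we include the short proof.

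Let $F$ and $G$ be centered, with unit variance, and measurable with respect to $\{x_1<a\}$ and $\{x_1>a+r\}$ respectively. By density, we may assume that they are bounded and depend on bounded regions. The translates of $(F,G)$ by $Le_2,2Le_2,\dots,nLe_2$ depend on the same two half-spaces. By (M2) in the direction $e_2$, they converge in law to independent copies as $L\to\infty$. Taking $L=L(n)$ large enough, their normalized sums therefore converge in law to a Gaussian pair with correlation $c=\esp(FG)$. For such a pair, the two events of being positive have covariance $\arcsin(c)/2\pi$. Hence $|c|\le2\pi\alpha_\infty(r)$.

Now let $\rho_0>0$, and choose an integer $L$ with $2\pi\alpha_\infty(L)\le\rho_0$. Let $U$ be centered and measurable with respect to a slab of width $T$ normal to $e_1$. Set $S_n=\sum_{j=1}^nU\circ\tau_{Tje_1}$. The sum $S_{2n}$ differs from $S_n+S_n\circ\tau_{(n+L)Te_1}$ by at most $2L$ translates of $\pm U$. In $L^2(\Omega)$, we thus have
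$$
\|S_{2n}\|\le\sqrt{2+2\rho_0}\,\|S_n\|+2L\|U\| .
$$
It follows that $\|S_n\|^2\le C_Ln^{1+\log_2(1+\rho_0)}\|U\|^2$ when $n$ is a power of $2$. We apply this successively in the $d$ directions, and obtain \eqref{eq:V} with $b=d-d\log_2(1+\rho_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
Let $G=\eta_t*(F-\av F)$. Then $|G|\le C$ and $\|G\|\le CN_t(F)$, and $G(x)$ depends only on $A$ in a cube of side $T$. Since $|1-\hat\eta(t\xi)|\le C|t\xi|^k(1+t^2|\xi|^2)^{-k/2}$, we have
$$
N_s(F-\eta_t*F)\le C(t/s)^kN_t(F).
$$
The function $\esp G$ is periodic with zero average, so $N_s(\esp G)\le s^{-k}\|G\|$. It remains to bound $N_s(G')$, where $G'=G-\esp G$.

The symbol $n^{-d}\sum_{j\in\{1,\dots,n\}^d}e^{iTj\cdot\xi}$ has modulus at least $1/2$ for $|\xi|\le c/(nT)$. Apply \eqref{eq:V} to $G(x)$ and integrate over $x\in Q$. This gives
$$
\mu_{G'}\big(|\xi|\le c/(nT)\big)\le Cn^{-b}\|G\|^2+C\varpi(nT).
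$$
We decompose frequencies dyadically. Summing over the powers $n$ of $2$ such that $nT\le s$, we get
$$
N_s(G')^2\le C(T/s)^{2k}\|G\|^2+C\sum_n(nT/s)^{2k}\big(n^{-b}\|G\|^2+\varpi(nT)\big).
$$
Since $2k>d\ge b$ and $\varpi(nT)\le(s/nT)^d\varpi(s)$, this is at most $C(t/s)^b\|G\|^2+C\varpi(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
By \eqref{eq:N}, $\|\eta_s*q_m-\av{q_m}\|\le CN_s(q_m)$. Also, $|\av{q_m}-A^\star|\le\|q_m-q\|$, which is bounded by \eqref{eq:energy}. This gives the estimate on $\av Y$.

Let $Y'(x)$ be the average of $Y$ over $B_s(x)$. This field has range $4s$ and mean $\av Y$. By \eqref{eq:bounds}, it is bounded by $C(s/t_m)^2$. Proposition~\ref{prop:avg} therefore gives
$$
N_t(Y')^2\le C(s/t_m)^4\big((s/t)^b+\varpi(t)\big).
$$
Fix $\zeta\in C_c^\infty(\RR^d)$ with $\zeta\ge0$, and $\zeta\ge1$ on $B_{9+\sqrt d}$. For every $x'\in x+Q$,
$$
Y_t(x)\le C\,\zeta_t*Y'(x')\le C_1\av Y+C\big|\zeta_t*(Y'-\av Y)(x')\big| .
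$$
We apply Chebyshev's inequality, integrate over $x'$, and use \eqref{eq:N}.
\end{proof}

\subsection{Comparison with the homogenized operator}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
\textbf{Step 1: Reduction to a deterministic estimate.}
For a field $X$, define the local negative norm
$$
|X|_t(x)=\sup\Big\{t^{-d}\Big|\int X\cdot G\Big|:\ G\in C_c^\infty(B_t(x)),\ t^k[\nabla^kG]_t(x)\le1\Big\}.
$$
If $X$ and $G$ are stationary, then $\av{X\cdot G}=\av{\eta_t*(X\cdot G)}$, and
$$
|\eta_t*(X\cdot G)|\le C|X|_t\sum_{j\le k}t^j[\nabla^jG]_t .
$$
By duality, $N_t(X)\le C\|\,|X|_t\|$. It is therefore enough to prove that, for each realization and at each point,
\begin{equation}\label{eq:det}
t\,|\nabla p-\nabla p^\star|_t+t\,|(A-A^\star)\nabla p|_t+\big[\psi(t\sqrt H)v-\psi(t\sqrt{H^\star})v\big]_t\le CZ_t[v]_{8t}.
\end{equation}
Where $Z_t=1$, this follows from \eqref{eq:local}. Otherwise $s<t$. We translate and rescale so that the point is the origin and $t=1$. This replaces $\varphi_m$, $g_m$ and $s$ by $\varphi_m/t$, $tg_m$ and $s/t$, and leaves $Y$ unchanged. We set $z=Z_t(0)^k$, and normalize $v$ by $[v]_8(0)=1$.

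By \eqref{eq:bounds}, $\|\varphi_m\|_{L^2(B_8)}\le Cs$ and $\|q_m\|_{L^2(B_8)}\le C$. For $\zeta\in H^1_0(B_6)$, we write
$$
\int(q_m-A^\star)\zeta=\int(\eta_s*q_m-A^\star)\zeta+\int q_m(\zeta-\eta_s*\zeta),
$$
$$
\int g_m^i\zeta=\int g_m^i(\zeta-\eta_s*\zeta)+\int(\eta_s*q_m^i-A^\star e_i)\cdot\nabla\zeta .
$$
Since $\|\zeta-\eta_s*\zeta\|_{L^2}\le Cs\|\nabla\zeta\|_{L^2}$, we deduce that
\begin{equation}\label{eq:small}
\|\varphi_m\|_{L^2(B_6)}+\|q_m-A^\star\|_{H^{-1}(B_6)}+\|g_m\|_{H^{-1}(B_6)}\le Cz .
\end{equation}

\medskip\noindent\textbf{Step 2: Comparison of the propagators.}
Let $G\in C_c^\infty(B_2)$ with $\|G\|_{H^{k-1}}\le1$, and let $y(\theta)=\cos(\theta\sqrt{H^\star})G$ for $|\theta|\le1$. This function is supported in $B_3$. It is bounded in $C^3$, because $k-1>3+d/2$. Its two-scale expansion $\tilde y=y+\varphi_m^i\partial_iy$ satisfies
$$
(\partial_\theta^2+H)\tilde y=g_m^i\partial_iy-(q_m^i-A^\star e_i)\cdot\nabla\partial_iy-\dv(\varphi_m^iA\nabla\partial_iy)-\varphi_m^i\partial_iH^\star y .
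$$
By \eqref{eq:small}, the right-hand side has norm at most $Cz$ in $H^{-1}(\RR^d)$. In addition, $\|\tilde y-y\|_{L^2}\le Cz$ and $\partial_\theta\tilde y(0)=0$. For $|\theta|\le1$, the operator $\sin(\theta\sqrt H)/\sqrt H$ is uniformly bounded from $H^{-1}$ to $L^2$. Duhamel's formula therefore gives
$$
\big\|\cos(\theta\sqrt H)G-\cos(\theta\sqrt{H^\star})G\big\|_{L^2}\le Cz .
$$
This difference is supported in $B_3$. We integrate in $\theta$ and use the symmetry of the operators. For $\Upsilon\in\{\psi,\chi\}$, we obtain
$$
\big\|\Upsilon(\sqrt H)v-\Upsilon(\sqrt{H^\star})v\big\|_{H^{1-k}(B_2)}\le Cz .
$$
The case $\Upsilon=\chi$ bounds the first term of \eqref{eq:det} by $Cz$. For $\Upsilon=\psi$, the difference is also bounded in $H^1(B_2)$, by \eqref{eq:local}. Interpolation bounds it by $Cz^{1/k}$ in $L^2(B_1)$, which takes care of the third term.

\medskip\noindent\textbf{Step 3: The flux.}
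Let $G\in C_c^\infty(B_1)$ be a vector field with $\|G\|_{H^k}\le C$. Writing $e_i=\nabla h_m^i-\nabla\varphi_m^i$ and using the symmetry of $A$, we have
$$
G\cdot(A-A^\star)\nabla p=G_i(q_m^i-A^\star e_i)\cdot\nabla p-G_i\nabla\varphi_m^i\cdot A\nabla p .
$$
We integrate both terms by parts, and find
$$
\int G\cdot(A-A^\star)\nabla p=\int\Big(p\,G_ig_m^i-p\,\nabla G_i\cdot(q_m^i-A^\star e_i)-G_i\varphi_m^iHp+\varphi_m^i\nabla G_i\cdot A\nabla p\Big).
$$
By \eqref{eq:local}, the functions $p$, $\nabla p$ and $Hp$ are bounded in $L^2(B_1)$. By \eqref{eq:small}, the integral is therefore at most $Cz$ in absolute value. Since $z\le z^{1/k}$, this proves \eqref{eq:det}.
\end{proof}

\subsection{The error of the two-scale expansion}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
\textbf{Step 1: Growth of the correctors.}
Let $\sigma^i$ be the usual skew-symmetric flux corrector (see \cite{JKO,GNO21}), defined by
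$$
\nabla\sigma^i_{jl}=\nabla(-\Delta)^{-1}(\partial_jq^i_l-\partial_lq^i_j),\qquad\int_Q\sigma^i=0 .
$$
It satisfies $\dv\sigma^i=q^i-A^\star e_i$. Its gradient is the image of $q-A^\star$ under a bounded multiplier. Setting $\Phi=(w,\sigma)$, we thus have $N_s(\nabla\Phi)\le C\NN(s)$, and so $\mu_{\nabla\Phi}(|\xi|\le2/s)\le C\NN(s)^2$. Since $\NN$ is bounded and nonincreasing, a dyadic decomposition gives
\begin{equation}\label{eq:growth}
\int\min(R^2,|\xi|^{-2})\,d\mu_{\nabla\Phi}(\xi)\le C\Theta_2(R)\qquad\text{for }R\ge1 .
\end{equation}
If $\Theta_2(\infty)<\infty$, then $|\xi|^{-2}$ is integrable for $\mu_{\nabla\Phi}$, and $\nabla\Phi$ has a potential in $\HH$.

For $j\in\ZZ^d$, the increment $\Phi(\cdot+j)-\Phi$ is stationary. Its squared norm is at most $4\int\min(|j|^2,|\xi|^{-2})\,d\mu_{\nabla\Phi}$. Together with \eqref{eq:growth} and the Poincar\'e inequality on $Q$, this yields
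\begin{equation}\label{eq:L2}
\esp\int_\DD|\eps\,\Phi(x/\eps)|^2dx\le C\eps^2\Theta_2(1/\eps).
\end{equation}

\medskip\noindent\textbf{Step 2: The bulk error.}
The skew-symmetry of $\sigma^i$ gives the classical identity
\begin{equation}\label{eq:id}
-\dv\big[A(\cdot/\eps)\nabla(u^\eps-v^\eps)\big]=\dv\big[\eps\,(w^iA-\sigma^i)(\cdot/\eps)\,\nabla\partial_iu^\star\big].
\end{equation}
If $u^\star$ has compact support, then $u^\eps-v^\eps\in H^1_0(\DD)$. The energy estimate and \eqref{eq:L2} give $\EE_\eps\le C\eps^2\Theta_2(1/\eps)$.

\medskip\noindent\textbf{Step 3: The boundary layer.}
In the general case, we lift the boundary values of $v^\eps$ by mollifying the corrector at the scale of the distance to $\partial\DD$. Let $w_{[0]}=w$, and let $w_{[j]}=\eta_{2^j}*w$ for $j\ge1$. Comparing symbols, we find that the following fields are stationary and satisfy
\begin{equation}\label{eq:pieces}
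\|\nabla w_{[j]}\|+2^{-j}\|w_{[j+1]}-w_{[j]}\|\le C\big(\NN(2^j)+\mathbf 1_{j=0}\big),\qquad\|w_{[j]}-w\|^2\le C\Theta_2(2^j).
\end{equation}

Let $(\zeta^j)_{0\le j\le J}$, with $2^J\le C/\eps$, be a dyadic partition of unity on $\DD$ in the variable $\operatorname{dist}(x,\partial\DD)/\eps$. We choose it so that $\zeta^0=1$ near $\partial\DD$, only consecutive functions overlap, and $|\nabla\zeta^j|\le C/(2^j\eps)$. As $\DD$ is Lipschitz, the $\eps\sqrt d$-neighborhood of the support of $\zeta^j$ has measure at most $C2^j\eps$. Set
$$
W=\eps\sum_j\zeta^j\,w_{[j]}(\cdot/\eps).
$$
Where $\zeta^j+\zeta^{j+1}=1$, the terms of $\nabla W$ in which the derivative falls on the partition add up to $\eps\,(w_{[j+1]}-w_{[j]})(\cdot/\eps)\,\nabla\zeta^{j+1}$. By \eqref{eq:pieces}, we thus have
$$
\esp\|\nabla W\|^2_{L^2(\DD)}\le C\eps\Big(1+\sum_{j\le J}2^j\NN(2^j)^2\Big)\le C\eps\,\Theta_1(1/\eps).
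$$
By \eqref{eq:pieces} and \eqref{eq:L2}, we also have
$$
\esp\|W\|^2_{L^2(\DD)}\le C\eps^2\Theta_2(1/\eps)\le C\eps\,\Theta_1(1/\eps).
$$
The function $u^\eps-v^\eps+W^i\partial_iu^\star$ belongs to $H^1_0(\DD)$. Using it as a test function in \eqref{eq:id}, we obtain
$$
\|u^\eps-v^\eps\|_{H^1(\DD)}\le C\|\eps\,\Phi(\cdot/\eps)\|_{L^2(\DD)}+C\|W\|_{H^1(\DD)} .
$$
Taking second moments gives $\EE_\eps\le C\eps\,\Theta_1(1/\eps)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S.~Armstrong and T.~Kuusi, \emph{Elliptic homogenization from qualitative to quantitative}, arXiv:2210.06488.

\bibitem{AKL} S.~Armstrong, T.~Kuusi and A.~Loher, \emph{Homogenization at a polynomial scale in high contrast}, arXiv:2609.27647.

\bibitem{AKM17} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{The additive structure of elliptic homogenization}, Invent. Math. 208 (2017).

\bibitem{AKM19} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Springer, 2019.

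\bibitem{AM} S.~Armstrong and J.-C.~Mourrat, \emph{Lipschitz regularity for elliptic equations with random coefficients}, Arch. Ration. Mech. Anal. 219 (2016).

\bibitem{BGMP} G.~Bal, J.~Garnier, S.~Motsch and V.~Perrier, \emph{Random integrals and correctors in homogenization}, Asymptot. Anal. 59 (2008).

\bibitem{Ba} R.~Bauerschmidt, \emph{A simple method for finite range decomposition of quadratic forms and Gaussian fields}, Probab. Theory Related Fields 157 (2013).

\bibitem{BFJR} P.~Bella, J.~Fischer, M.~Josien and C.~Raithel, \emph{Regularity theorems for random elliptic operators on domains}, arXiv:2604.01209.

\bibitem{BP} A.~Bourgeat and A.~Piatnitski, \emph{Estimates in probability of the residual between the random and the homogenized solutions of one-dimensional second-order operator}, Asymptot. Anal. 21 (1999).

\bibitem{Br} R.~C.~Bradley, \emph{Equivalent mixing conditions for random fields}, Ann. Probab. 21 (1993).

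\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).

\bibitem{DGO} M.~Duerinckx, A.~Gloria and F.~Otto, \emph{The structure of fluctuations in stochastic homogenization}, Comm. Math. Phys. 377 (2020).

\bibitem{GNO14} A.~Gloria, S.~Neukamm and F.~Otto, \emph{An optimal quantitative two-scale expansion in stochastic homogenization of discrete elliptic equations}, ESAIM Math. Model. Numer. Anal. 48 (2014).

\bibitem{GNO21} A.~Gloria, S.~Neukamm and F.~Otto, \emph{Quantitative estimates in stochastic homogenization for correlated coefficient fields}, Anal. PDE 14 (2021).

\bibitem{GO11} A.~Gloria and F.~Otto, \emph{An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab. 39 (2011).

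\bibitem{GO15} A.~Gloria and F.~Otto, \emph{The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations}, arXiv:1510.08290.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

\bibitem{LLT} C.~Le~Bris, F.~Legoll and F.~Thomines, \emph{Rate of convergence of a two-scale expansion for some ``weakly'' stochastic homogenization problems}, Asymptot. Anal. 80 (2012).

\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Boundary value problems with rapidly oscillating random coefficients}, in Random Fields (Esztergom, 1979), North-Holland, 1981.

\bibitem{Si} A.~Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004).

\bibitem{Yu} V.~V.~Yurinskii, \emph{Averaging of symmetric diffusion in a random medium}, Siberian Math. J. 27 (1986).

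\end{thebibliography}

\end{document}
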